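# Prescribing all the Diophantine exponents of a linear subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt's theory of rational approximation attaches $d(n-d)$ exponents to a $d$-dimensional subspace of $\mathbb R^n$. Guillot proved that several families of $n-d$ of them are algebraically independent, and conjectured the same for the whole family. We give a short elementary proof of his theorems, which also proves the conjecture. The subspace is the graph of an explicit matrix of lacunary binary series, in which rectangular blocks are frozen in turn.

## 1. Introduction

### 1.1 Classical Diophantine approximation

To obtain a real number with a given large irrationality exponent, one places long runs of zeros in its binary expansion. The truncations are good approximations, and Liouville's inequality excludes better ones. We apply this idea to the blocks of a matrix.

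### 1.2 Rational approximation of subspaces

We use Schmidt's setting [Sch] with the notation of [G1]. For a rational subspace $B\subset\mathbb R^n$, let $w_B$ be the exterior product of a $\mathbb Z$-basis of $B\cap\mathbb Z^n$. The *height* of $B$ is the Euclidean norm $H(B)=\|w_B\|$.

Let $\dim A=d$ and $\dim B=e$, with $1\le d,e\le n-1$. Write $\omega_1(A,B)\le\dots\le\omega_{\min(d,e)}(A,B)$ for the sines of the principal angles. These are the $\min(d,e)$ smallest of the $d$ singular values of the orthogonal projection $A\to B^\perp$. The first $g=\max(0,d+e-n)$ of them always vanish.

Let $g<k\le\min(d,e)$. The space $A$ is *$(e,k-g)$-irrational* if $\dim(A\cap B)<k$ for every rational $B$ of dimension $e$. In that case $\mu_n(A|e)_{k-g}$ is the supremum of the $\mu$ for which infinitely many such $B$ satisfy
$$\omega_k(A,B)\le H(B)^{-\mu}.$$

We index these exponents by rectangles. Put $r=n-d$ and $D=dr$, and call the elements of $\{1,\dots,r\}\times\{1,\dots,d\}$ *cells*. A *rectangle* is a set of cells
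$$R=\{1,\dots,l\}\times\{1,\dots,k\},\qquad 1\le l\le r,\quad 1\le k\le d.$$
Set $e(R)=r+k-l$. Then $R\mapsto(e(R),k)$ is a bijection onto the admissible pairs $(e,k)$. We write $\mu_R(A)$ for the corresponding exponent.

### 1.3 Known results on the spectrum

For $d=1$, Laurent [L] found the values taken by each exponent, and Roy [R] found their joint spectrum. For the last angle, Joseph [J] constructed spaces with one prescribed exponent, and de Saxcé [dS] determined all its possible values. The main result of Guillot's thesis concerns joint spectra for general $d$.

**Theorem** (Guillot [G1, Theorems 8.2–8.4], [G2]). *Each of the following families of $n-d$ exponents has an image with non-empty interior, and so is algebraically independent over $\mathbb R$:*

- *the first-angle exponents for $1\le e\le n-d$;*
- *if $d\mid n$, the last-angle exponents for $1\le e\le n-d$;*
- *if $d\mid n$, the last-angle exponents for $d\le e\le n-1$.*

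His proof for the first family uses algebraically independent series, an induction on $d$ and a classification of the best approximations. The other two require a second construction, a formula for direct sums, equidistribution and Jacobian computations. The independence of all $D$ exponents is conjectured in [G1, §1.4.1].

### 1.4 Main results

**Theorem 1.1.** *Let $1\le d\le n-1$. The image of $A\mapsto(\mu_R(A))_R$ contains a non-empty open subset of $\mathbb R^{d(n-d)}$. In particular, the $d(n-d)$ exponents are algebraically independent over $\mathbb R$.*

This contains the three statements above, without the condition $d\mid n$. It follows from one construction.

**Theorem 1.2.** *Put $C=2^{D+d+4}$. Let $U$ be a non-empty set of rectangles, and let $(\gamma_R)_{R\in U}$ be real numbers such that*
$$\gamma_R\ge C,\qquad \gamma_{R'}\ge C\gamma_R\quad\text{whenever } R'\subsetneq R .$$
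*There is an explicit subspace $A$ of dimension $d$, which is $(e,j)$-irrational for all admissible $(e,j)$, such that $\mu_R(A)=\gamma_R$ for every $R\in U$.*

Several ingredients have earlier sources. Lacunary series are used to prescribe exponents in [B, S, J, G1]. The link between angles and exterior products is Schmidt's. The conditions $\dim(A\cap B)\ge k$ define Schubert varieties, called pencils in [ABRS, dS], and Lemma 2.3 is a case of their standard inclusion relations. Lemma 2.4 quantifies the dominant-monomial argument familiar from proofs of algebraic independence such as [N].

### 1.5 Plan

Section 2 contains four lemmas. Theorem 1.2 is proved in Section 3 and Theorem 1.1 in Section 4. Section 5 is a complement, not needed for either theorem, which recovers the remaining constructions of [G1]. No result of [G1] is used.

Implied constants depend only on $n$ and on the parameters of the construction at hand.

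## 2. Tools

Let $u_1,\dots,u_d,f_1,\dots,f_r$ be the standard basis of $\mathbb R^n$. For a real $r\times d$ matrix $X$, let $A_X$ be the span of the vectors
$$Y_j=u_j+\sum_{i}X_{ij}f_i\qquad(1\le j\le d).$$
Call a polynomial in the entries of $X$ *admissible* if it has integer coefficients, degree at most $1$ in each entry, and total degree at most $d$. Let $\|F\|$ be the sum of the absolute values of its coefficients.

### 2.1 Angles and polynomials

**Lemma 2.1.** *Let $R$ be a rectangle with $k$ columns, and let $B$ be rational of dimension $e(R)$. There is a finite set $\mathcal F(B,R)$ of admissible polynomials, not all zero, whose common zeros are the $X$ with $\dim(A_X\cap B)\ge k$. Each of them satisfies $\|F\|\ll H(B)$ and, for $X$ with entries in $[0,1]$,*
$$|F(X)|\ll H(B)\,\omega_k(A_X,B).$$

*Proof.* Take the coordinates of all the products $w_B\wedge Y_{j_0}\wedge\dots\wedge Y_{j_{d-k}}$ with $j_0<\dots<j_{d-k}$. They are admissible, and $\|F\|\ll H(B)$. If $\pi:A_X\to B^\perp$ is the orthogonal projection, such a product has norm
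$$H(B)\,\|\pi Y_{j_0}\wedge\dots\wedge\pi Y_{j_{d-k}}\|.$$
These norms all vanish exactly when $\pi$ has rank at most $d-k$. This fails for generic $X$, since $k>g$. Finally, the operator norm of $\bigwedge^{d-k+1}\pi$ is the product of the $d-k+1$ largest singular values of $\pi$. One of these is $\omega_k(A_X,B)$, and the others are at most $1$. ∎

### 2.2 The space attached to a block

Let $Z$ be a rational $r\times d$ matrix, and let $R$ be a rectangle with $l$ rows and $k$ columns. Define $B(Z,R)$ as the rational space of dimension $e(R)$ with basis
$$u_j+\sum_{i\le l}Z_{ij}f_i\quad(j\le k),\qquad f_i\quad(i>l).$$
For $j\le k$ we have
$$Y_j\equiv\sum_{i\le l}(X_{ij}-Z_{ij})f_i \pmod{B(Z,R)}.\tag{1}$$

**Lemma 2.2.** *Suppose that $X$ and $Z$ have entries in $[0,1]$. Let $q$ be the least common denominator of the minors, of all sizes, of the block $Z|_R$. Then $B=B(Z,R)$ satisfies*
$$q\le H(B)\ll q,\qquad \omega_k(A_X,B)\asymp\max_{p\in R}|X_p-Z_p| .$$

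*Proof.* Up to sign and apart from zeros, the coordinates of the exterior product of the above basis are $1$ and the minors of $Z|_R$. So $w_B$ is $\pm q$ times this product, which gives the height estimate.

The upper bound for $\omega_k$ follows from (1) and the min–max principle, applied to the span of $Y_1,\dots,Y_k$. For the lower bound, let $(i,j)\in R$. By (1), the coordinate of $w_B\wedge Y_j\wedge Y_{k+1}\wedge\dots\wedge Y_d$ on $u_1\wedge\dots\wedge u_d\wedge f_i\wedge f_{l+1}\wedge\dots\wedge f_r$ is $\pm q(X_{ij}-Z_{ij})$. Apply Lemma 2.1 to this coordinate. ∎

**Lemma 2.3.** *Let $R'$ be a rectangle with $l'$ rows and $k'$ columns, and let $\dim B'=e(R')$. Suppose that $\dim(A_X\cap B')\ge k'$ for every real $X$ that agrees with $Z$ on $R$. Then $R'\subset R$. If $R'=R$, then $B'=B(Z,R)$.*

*Proof.* Put $B=B(Z,R)$ and $h=\dim(B+B')-\dim B'$. The quotient $\mathbb R^n/B'$ has dimension $d-k'+l'$. Choose $z_1,\dots,z_k\in B$ and $z_{k+1},\dots,z_d\in\mathbb R^n$ satisfying two non-empty Zariski-open conditions:

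- their projections on the span of $u_1,\dots,u_d$ are independent;
- their images in $\mathbb R^n/B'$ have the largest possible rank, namely $\min(d-k'+l',\ d,\ d-k+h)$.

By the first condition, they span a space $A_X$. Moreover $z_1,\dots,z_k$ project onto a basis of the span of $u_1,\dots,u_k$, so $Y_1,\dots,Y_k\in B$. By (1), $X$ agrees with $Z$ on $R$.

The hypothesis now says that the above rank is at most $d-k'$. As $k',l'\ge1$, this forces $h\le k-k'$. But $h\ge0$, and $h\ge\dim B-\dim B'=k-k'+l'-l$. Hence $k'\le k$ and $l'\le l$. If $R'=R$, then $h=0$, so $B\subset B'$, and the dimensions are equal. ∎

### 2.3 A Liouville inequality

Consider an increasing sequence of positive integers, called *positions*, each at least twice the preceding one. Distribute them among the cells so that each cell receives infinitely many. A cell is *served* at the positions it receives. Define a matrix $X$ by
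$$X_p=\sum_{p\text{ is served at }a}2^{-a}\in[0,1].$$
Let $X^{(t)}$ be the matrix obtained by keeping only the positions $a<t$. For $M\ge t$, let $W(t,M)$ be the affine space of real matrices that agree with $X^{(t)}$ on every cell *not* served in $[t,M]$.

**Lemma 2.4.** *Let $F$ be admissible, with $2^{t/2^d}\ge 2\cdot4^d\|F\|$. If $F$ does not vanish identically on $W(t,M)$, then $|F(X)|\ge 2^{-2M-1}$.*

*Proof.* Put $\xi=X-X^{(t)}$ and expand over sets $S$ of at most $d$ cells:
$$F(X^{(t)}+\xi)=\sum_S c_S\prod_{p\in S}\xi_p,\qquad \sum_S|c_S|\le2^d\|F\|.$$
Let $b_p$ be the first position $\ge t$ at which $p$ is served, so that $2^{-b_p}\le\xi_p\le2\cdot2^{-b_p}$. Put $b=\min_p b_p$ and $b_S=\sum_{p\in S}b_p$. Since positions at least double, each $b_p$ exceeds the sum of the smaller ones by at least $b$. Hence $|b_S-b_{S'}|\ge b$ for $S\ne S'$.

Let $\sigma$ be the sum of the $d$ largest positions below $t$, or of all of them if there are fewer. Then $2^\sigma c_S\in\mathbb Z$, and
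$$\sigma\le b/2+\dots+b/2^d\le b-t/2^d .$$

Among the sets with $c_S\neq0$, let $S_0$ minimize $b_S$. Its term has absolute value at least $2^{-\sigma-b_{S_0}}$. The other terms together contribute at most
$$4^d\|F\|\,2^{-b-b_{S_0}}\le\tfrac12\,2^{-\sigma-b_{S_0}}.$$
Thus $|F(X)|\ge\frac12 2^{-\sigma-b_{S_0}}$.

By hypothesis, some $S$ with $c_S\ne0$ consists of cells served in $[t,M]$. For this $S$, the number $\sigma+b_S$ is a sum of distinct positions not exceeding $M$. So $\sigma+b_{S_0}\le\sigma+b_S\le2M$. ∎

## 3. Construction of spaces with prescribed exponents at all angles

We prove Theorem 1.2. Freezing the block $R$ for a suitable time produces an approximation with exponent $\gamma_R$. Meanwhile the other cells keep being served. By Lemmas 2.3 and 2.4, any other very good approximation must then belong to a smaller rectangle, for which a much larger exponent is allowed.

### 3.1 Construction of the space $A$

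Let $R_0,R_1,\dots$ run periodically through $U$, and put $\gamma_s=\gamma_{R_s}$. The *corner* cell $(1,1)$ belongs to every rectangle. Place the other $D-1$ cells in a queue. Whenever one of them is served, it moves to the back. Start with $T_0=1$. Stage $s$ has two parts.

1. **The round.** Serve the corner at $T_s$. Then serve the head of the queue at each of $2T_s,4T_s,\dots,2^{D-1}T_s$. Every cell is served once, and the queue returns to the order it had before the round. Let $Z_s$ be the rational matrix formed from the positions used so far, and set
$$B_s=B(Z_s,R_s),\qquad T_{s+1}=\lceil\gamma_s\log_2H(B_s)\rceil .$$
2. **The freeze.** At each $2^iT_s\le T_{s+1}/2$ with $i\ge D$, serve the first cell of the queue that lies outside $R_s$. If $R_s$ contains every cell, do nothing.

The corner entry of $Z_s$ has denominator $2^{T_s}$, and the product of the denominators of all the entries is $2^{(2^D-1)T_s}$. Lemma 2.2 gives $2^{T_s}\le H(B_s)\ll2^{(2^D-1)T_s}$. Therefore
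$$T_{s+1}\ge2^DT_s\ \text{ for all } s,\qquad T_{s+1}\le2^D\gamma_sT_s\ \text{ for large } s.\tag{2}$$
In particular, each position is at least twice the preceding one. Let $X$ be the resulting matrix, and put $A=A_X$.

For any non-zero admissible $F$, Lemma 2.4 gives $F(X)\neq0$ on taking $t$, and then $M$, large enough. By Lemma 2.1, $A$ has all the required irrationality properties.

**Lemma 3.1.** *Let $s$ be large and $T_s<t\le T_{s+1}$.*

*(a) Every cell outside $R_s$ is served in $[t,2^{D+1}t]$.*

*(b) Every cell is served in $[t,2^D\gamma_st]$.*

*Proof.* (a) Let $p\notin R_s$. The first $D$ positions $\ge t$ belong to stage $s$ or to round $s+1$. At each of them other than $T_{s+1}$, the cell served is $p$ or a cell ahead of $p$ in the queue. So $p$ is served at one of them. Starting from the last position below $t$, consecutive positions in this range have ratio $2$, except for at most one ratio, which is less than $4$. Hence these $D$ positions are less than $2^{D+1}t$.

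(b) By (a), we may assume $p\in R_s$. Suppose that $p$ is served at $2^jT_s$ in round $s$. If $2^jT_s\ge t$, this position will do. Otherwise, note that $p$ does not move backwards during the freeze. It is therefore served in $[T_{s+1},2^jT_{s+1}]$, which lies in $[t,2^D\gamma_st]$ by (2). ∎

### 3.2 Lower bound for the exponent

Fix $R\in U$, with $k$ columns, and suppose that $R_s=R$. After round $s$, the first position given to a cell of $R$ is $T_{s+1}$. Lemma 2.2 yields
$$\omega_k(A,B_s)\asymp2^{-T_{s+1}}\asymp H(B_s)^{-\gamma_R}.\tag{3}$$
This holds for infinitely many $s$, and $H(B_s)\to\infty$. So $\mu_R(A)\ge\gamma_R$.

### 3.3 Upper bound for the exponent

Let $B$ be rational of dimension $e(R)$, with large height $H$. We show that $\omega_k(A,B)\gg H^{-\gamma_R}$.

Put $t=2^{d+1}\log_2H$, and define $s$ by $T_s<t\le T_{s+1}$. Since $2^{t/2^d}=H^2$, every $F\in\mathcal F(B,R)$ satisfies the size condition of Lemma 2.4.

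Let $L$ be the affine space of matrices that agree with $Z_s$ on $R_s$. Then
$$L\subset W(t,2^{D+1}t).$$
Indeed, a cell not served in $[t,2^{D+1}t]$ lies in $R_s$ by Lemma 3.1(a), and its position in round $s$ must precede $t$. It is not served again before $T_{s+1}$, so its entries in $X^{(t)}$ and $Z_s$ coincide.

**First case: some $F\in\mathcal F(B,R)$ does not vanish identically on $L$.** Lemma 2.4 with $M=2^{D+1}t$ gives $|F(X)|\ge\frac12H^{-C/2}$. By Lemma 2.1,
$$\omega_k(A,B)\gg H^{-1-C/2}\ge H^{-\gamma_R}.$$

**Second case: all these polynomials vanish on $L$.** By Lemmas 2.1 and 2.3, either $R=R_s$ and $B=B_s$, or $R\subsetneq R_s$. In the former situation, (3) is the required bound.

In the latter, $\gamma_R\ge C\gamma_s$. Take any non-zero $F\in\mathcal F(B,R)$ and put $M=2^D\gamma_st$. By Lemma 3.1(b), $W(t,M)$ is the space of all matrices. Lemma 2.4 gives $|F(X)|\ge\frac12H^{-C\gamma_s/4}$, so
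$$\omega_k(A,B)\gg H^{-1-C\gamma_s/4}\ge H^{-\gamma_R}.$$

Thus $\mu_R(A)\le\gamma_R$, and Theorem 1.2 is proved. ∎

## 4. Algebraic independence of the exponents

*Proof of Theorem 1.1.* Let $U$ be the set of all rectangles. The strict forms of the inequalities in Theorem 1.2 define an open subset of $\mathbb R^D$. It is non-empty, since it contains $\gamma_R=(2C)^{D+1-|R|}$. Every point of this set is attained, and a non-zero polynomial cannot vanish on it. ∎

**Remark 4.1.** Take for $U$ the rectangles with one column. We obtain $\mu_n(A|e)_1=\gamma_e$ for $1\le e\le n-d$, provided that $\gamma_1\ge C$ and $\gamma_e\ge C\gamma_{e-1}$. This is [G1, Theorem 6.1], without its hypothesis $\gamma_{i+j}\le\gamma_i\gamma_j$.

The constants there are $C_1=(3+\sqrt5)/2$ and $C_d=5n^2C_{d-1}^{2n}$. For $d\ge2$ ours is smaller, since $C\le4\cdot2^{dn}<5\cdot 2^{(2n)^{d-1}}\le C_d$. The constant $C_1$ for $d=1$ is recovered in the next section.

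## 5. Exponents of a sum of lines

Guillot also realizes particular values of the exponents, some of which lie outside the range of Theorem 1.2 ([G1, Theorems 5.1, 7.1 and 9.1]; see also [G2, G3]). We derive them from one formula.

Let $n=d(m+1)$ with $m\ge1$, and split $\mathbb R^n=V_1\oplus\dots\oplus V_d$ into coordinate blocks of dimension $m+1$. Put $\rho=(3+\sqrt5)/2$. For each $j$, let $\beta_{j,1},\dots,\beta_{j,m}$ be real numbers $\ge3$, or merely $\ge\rho$ if $d=1$. Let $K_{j,v}$ be the largest product of $v$ consecutive terms of this list. Define the decreasing function
$$\nu_j(0)=1,\qquad \nu_j(v)=1/K_{j,v}\quad(1\le v\le m),\qquad \nu_j(m+1)=0 .$$

**Theorem 5.1.** *There are lines $A_j\subset V_j$ whose sum $A$ has the following property. If $g<k\le\min(d,e)$ and $e<k(m+1)$, then $A$ is $(e,k-g)$-irrational and $\mu_n(A|e)_{k-g}=1/\nu$, where*
$$\nu=\min\Big\{\sum_{j\in J}\nu_j(v_j)\ :\ |J|=k,\quad 0\le v_j\le m+1,\quad \sum_{j\in J}v_j=e\Big\}>0 .$$

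### 5.1 Construction of the lines

The following lemma and its method are Guillot's [G1, Chapter 5].

Let $\alpha_0=1$ and $\alpha_{i+1}\ge\rho\alpha_i$. In $\mathbb R^{m+1}$, put $Y=u_1+\sum_{i\ge0}2^{-\lfloor\alpha_i\rfloor}f_i$, with the index of $f_i$ read modulo $m$. Let $y_N\in\mathbb Z^{m+1}$ be $2^{\lfloor\alpha_N\rfloor}$ times the truncation of $Y$ at $i=N$. For $1\le v\le m$, set
$$B_{N,v}=\operatorname{Span}(y_N,\dots,y_{N+v-1})=\operatorname{Span}(y_N,f_{N+1},\dots,f_{N+v-1}).$$
After permuting coordinates, Lemma 2.2 gives
$$H(B_{N,v})\asymp2^{\alpha_N},\qquad \operatorname{dist}(Y,B_{N,v})\asymp2^{-\alpha_{N+v}}.\tag{4}$$

**Lemma 5.2.** *If $\alpha_{i+v}\le K\alpha_i$ for all $i$, then $\operatorname{dist}(Y,B)\gg H(B)^{-K}$ for every rational $B$ of dimension $v$.*

*Proof.* Write $H=H(B)$ and $\delta=\operatorname{dist}(Y,B)$. For a large constant $c$,
$$\|y_i\wedge w_B\|\le cH2^{\alpha_i}(2^{-\alpha_{i+1}}+\delta).$$
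Let $N$ be least with $cH2^{\alpha_N-\alpha_{N+1}}<1/2$. Then $N\ge1$, and the same inequality holds at all later indices.

If $cH2^{\alpha_{N+v-1}}\delta<1/2$, the integer vectors $y_i\wedge w_B$ vanish for $N\le i<N+v$. Then $B=B_{N,v}$, and (4) applies.

Otherwise $\delta\gg H^{-1}2^{-K\alpha_{N-1}}$. The minimality of $N$ gives $2^{(\rho-1)\alpha_{N-1}}\ll H$. Hence $\delta\gg H^{-1-K/(\rho-1)}\ge H^{-K}$, because $K\ge\rho$ and $\frac1\rho+\frac1{\rho-1}=1$. ∎

To define $A_j$, take as successive ratios $\alpha^{(j)}_{i+1}/\alpha^{(j)}_i$ infinitely many copies of the list $\beta_{j,1},\dots,\beta_{j,m}$. Separate the copies by runs of at least $m$ ratios in $[\rho,3]$, all equal to $\rho$ if $d=1$. Any $v\le m$ consecutive ratios meet at most one copy, and their product is at most $K_{j,v}$. So Lemma 5.2 applies with $K=K_{j,v}$.

A run can have any sufficiently large product. We use this freedom to align the $d$ sequences, treating the tuples $(v_j)\in\{1,\dots,m\}^d$ periodically. For each tuple we thus obtain arbitrarily large $T$, and indices $N_j$, with
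$$\alpha^{(j)}_{N_j+v_j}=K_{j,v_j}\,\alpha^{(j)}_{N_j}=T\qquad(1\le j\le d).\tag{5}$$
For $d=1$ no alignment is needed. From now on $Y_j$ denotes a unit vector of $A_j$.

### 5.2 Lower bound for the exponent

Choose $J$ and $(v_j)$ attaining $\nu$. Every $v_j$ is positive. Otherwise, since $e\ge k$, we could lower the sum by moving one unit from some $v_{j'}\ge2$ to a zero entry.

For $j\in J$, take $B_j=V_j$ if $v_j=m+1$, and otherwise take the space $B_{N_j,v_j}\subset V_j$ given by (5). By (4), the sum $B=\bigoplus_{j\in J}B_j$ satisfies $H(B)\asymp2^{\nu T}$ and $\omega_k(A,B)\ll2^{-T}$. So the exponent is at least $1/\nu$.

### 5.3 Upper bound for the exponent

A decomposition into coordinate blocks splits the exterior algebra orthogonally by multidegree. We use the standard degeneration of a subspace to a direct sum.

**Lemma 5.3.** *For rational $B$, one component of $w_B$ is a non-zero integer multiple of $w_{B_1}\wedge w_{B_2}\wedge\cdots$, where $B_j$ is a rational subspace of the $j$-th block and $B_1$ is the projection of $B$ on the first block. In particular, coordinate projections do not increase heights.*

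*Proof.* Take a $\mathbb Z$-basis of $B\cap\mathbb Z^n$ in echelon form, and keep only the first non-zero block of each vector. The resulting integer vectors are independent. Their exterior product is the component of $w_B$ of lexicographically largest multidegree. ∎

Let $B$ be rational of dimension $e$, with $\omega_k(A,B)\le\delta$ for a small $\delta>0$. We prove that $H(B)\gg\delta^{-\nu}$. This gives both the irrationality and the upper bound.

There is a $k$-dimensional $A'\subset A$ whose unit vectors lie within $\delta$ of $B$. Write an orthonormal basis of $A'$ in the basis $(Y_j)$. By Cauchy–Binet, it has a $k\times k$ minor $\gg1$ in absolute value, on some set $J$ of indices. So the projection on $V_J=\bigoplus_{j\in J}V_j$ maps $A'$ onto $A_J=\bigoplus_{j\in J}A_j$ with bounded inverse. The image $B'$ of $B$ therefore contains vectors $z_j=Y_j+O(\delta)$ for $j\in J$, and $H(B')\le H(B)$. This step takes the place of the auxiliary Theorem 4.1 of [G1].

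Let $\phi$ multiply $A_J$ by $\delta$ and fix $A_J^\perp$. The $z_j$ are nearly orthonormal, and $\|\phi z_j\|\ll\delta$. Completing them by an orthonormal basis of their orthogonal complement in $B'$, we get
$$\|\phi w_{B'}\|\ll\delta^kH(B).$$

Apply Lemma 5.3 to $B'\subset V_J$. It gives rational spaces $B_j\subset V_j$ of dimensions $v_j$, with $\sum_{j\in J} v_j\le e$. Put $\delta_j=\operatorname{dist}(Y_j,B_j)$. Write $w_{B_j}=Y_j\wedge w'+w''$, with $w',w''$ in the exterior algebra of $V_j\cap Y_j^\perp$. Then $\|w''\|=\delta_jH(B_j)$ and $\phi w_{B_j}=\delta Y_j\wedge w'+w''$. Hence
$$\|\phi w_{B_j}\|\ge H(B_j)\max(\delta,\delta_j)\gg\delta^{1-\nu_j(v_j)}.$$
The last bound is immediate for $v_j\in\{0,m+1\}$. Otherwise it follows from Lemma 5.2 and $\max(\delta,\delta_j)\ge\delta^{1-\nu_j(v_j)}\delta_j^{\nu_j(v_j)}$. Since $\phi$ preserves multidegrees,
$$\delta^kH(B)\gg\prod_{j\in J}\|\phi w_{B_j}\|\gg\delta^{k-\sum\nu_j(v_j)}\ge\delta^{k-\nu}.$$
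This proves Theorem 5.1. ∎

### 5.4 Final computation of the exponents

For $d=1$ we get $\mu_n(A|e)_1=K_{1,e}$. For a submultiplicative sequence $(\gamma_i)$, with $\gamma_0=1$ and $\beta_{1,i}=\gamma_i/\gamma_{i-1}\ge\rho$, this equals $\gamma_e$. That is [G1, Theorem 5.1], with the constant $C_1$. The same formula is the case $d=1$ of [G1, Theorem 7.1].

Now let $d\ge2$, and write $\underline\beta_j$ and $\overline\beta_j$ for the least and greatest $\beta_{j,i}$. With $1<c_2<c_1=(1+1/m)^{1/d}$, the hypotheses of [G1, Theorem 7.1] include
$$\underline\beta_1>(3d)^{c_2/(c_2-1)},\qquad \overline\beta_j^{\,c_2}<\underline\beta_{j+1}\le\overline\beta_{j+1}<\underline\beta_j^{\,c_1}.$$
They give $K_{j+1,v}\ge K_{j,v}^{c_2}$ and $K_{1,v+1}\ge\underline\beta_1^{\,vc_1^d}\ge K_{d,v}^{c_2}$. So each term of
$$K_{1,1},\dots,K_{d,1},K_{1,2},\dots,K_{d,m}$$
is at least three times the preceding one. In particular, the best $J$ consists of the last $k$ indices.

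Raising $v_j$ from $v$ to $v+1$ lowers the sum by an amount between $\frac23\nu_j(v)$ and $\nu_j(v)$. These savings are largest for $v=0$, and then decrease along the displayed list. Write $e=kv+u$ with $0\le u<k$. Taking the $e$ largest savings gives
$$\frac1{\mu_n(A|e)_{k-g}}=\sum_{i=1}^{u}\nu_{d-k+i}(v+1)+\sum_{i=u+1}^{k}\nu_{d-k+i}(v),$$
which is the formula of [G1, Theorem 7.1].

If instead every $\beta_{j,i}$ equals one number $\alpha\ge3$, the savings depend only on $v$ and decrease with it, so the same formula holds. With $k=\min(d,e)$ and $e\le n-d$, it gives [G1, Theorem 9.1], where $\alpha\ge3d(d+4)$ was assumed.
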